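\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Violation of the non-crossing rule in the Hubbard ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy levels of the Hubbard ring near half filling are studied as functions of the coupling. Heilmann and Lieb found that on six sites levels of the same symmetry cross. We prove that on long rings such crossings occur with the largest possible order of magnitude. Split a symmetry sector into blocks by any coupling-independent symmetries, known or unknown, and discard a vanishing fraction of the states. In each remaining block, of dimension $D$, a positive fraction of all pairs of levels cross in every interval of couplings. An explicit lower bound on the number of crossings is obtained. For repulsive couplings it is about $22\%$ of the algebraic maximum $D(D-1)/2$. It is also shown that for almost every coupling the level spacings do not converge to a Wigner--Dyson law.

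\vspace{0.5cm}\noindent{\it PACS:} 71.10.Fd, 02.30.Ik, 05.45.Mt
\end{abstract}

\section{Introduction}

The Hubbard ring is the classical exception to the non-crossing rule of von Neumann and Wigner \cite{vNW}, which says that levels of the same symmetry do not meet when a single parameter is varied. In 1971 Heilmann and Lieb \cite{HL} computed the spectrum for six sites. They found many such crossings and showed that no hidden coupling-independent symmetry accounts for them. Shastry \cite{Sh86} later constructed conserved charges which depend on the coupling, and these have long been held responsible. Yuzbashyan, Altshuler and Shastry \cite{YAS} analysed small rings from this point of view and proved that a commuting partner forces a crossing for $3\times3$ matrices. States with one reversed spin were examined in \cite{ND}. For matrix families with the maximal number of commuting partners linear in the coupling \cite{Sh05}, at least one crossing must occur \cite{OWY}, and numerical counts are available for other families \cite{OY}. Numerically the level spacings of the ring also show no repulsion \cite{Po93}, as the Berry--Tabor picture \cite{BT} suggests.

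To our knowledge it has remained open whether the phenomenon of \cite{HL} persists on long rings, and how many crossings there are. There are two difficulties. First, a commuting partner alone does not force any crossing, already for $4\times4$ matrices \cite{OWY}. Second, the meaning of ``same symmetry'' depends on the full set of coupling-independent symmetries, which is not known in general; evidence for additional ones is given in \cite{YAS}. Hidden invariant subspaces can matter: another integrable chain is reported to have Wigner--Dyson statistics in some of them \cite{Poz}.

In this paper both difficulties are overcome near half filling. We use one conserved charge, together with the fact that it is a sum of local terms. The velocity of a level is then correlated with the eigenvalue of this charge, and that eigenvalue varies slowly with the coupling. Levels with different charges must therefore overtake each other. To avoid classifying the symmetries, we show that the unitary group generated by the hopping and the interaction mixes strongly enough for almost every block to have the same Gaussian statistics. The results are Theorems \ref{cross} and \ref{space}.

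Section 2 introduces the model and the charge. Section 3 describes their fluctuations in a sector and in its blocks. In section 4 we count the crossings and bound the frequency of small spacings. Section 5 contains concluding remarks, and the longer proofs are collected in Appendices A--D.

\section{Hamiltonian and conserved charge}

Let $c_{j\sigma}$, $j\in\mathbb Z_L$, $\sigma=\uparrow,\downarrow$, be fermion operators. We suppress the spin index and use a bar for the opposite spin. A sum without indices runs over all sites $j$ and both spins. Put
\[
z_j=2c_j^\dagger c_j-1,\quad h_{jk}=c_j^\dagger c_k+c_k^\dagger c_j,\quad
g_{jk}=i(c_j^\dagger c_k-c_k^\dagger c_j),
\]
and $h_j=h_{j,j+1}$, $g_j=g_{j,j+1}$. With $T_n=\sum h_{j,j+n}$, the Hamiltonian is
\begin{equation}
H(u)=T+uW,\qquad T=T_1,\qquad W=\tfrac12\sum z_j\bar z_j .
\end{equation}
The usual Hubbard Hamiltonian with hopping $-1$ and interaction $U$ equals $-H(-U/4)$, up to a function of the electron number $N$.

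A {\it sector} $\K$ is the space of vectors with given $N$, given momentum, and highest weight $S$ for the spin $SU(2)$, where $N/2-S\in\mathbb Z$. Throughout, we fix a sequence of sectors $\K=\K_L$, $L\to\infty$, with
\begin{equation}
|N-L|+S=O(\sqrt L). \label{half}
\end{equation}
The momentum is arbitrary. The half-filled singlets are included. Sectors with $|N-L|+S\le C\sqrt L$, with their spin multiplets, cover all but an arbitrarily small fraction of the Fock space when $C$ is large.

We also fix, for each $L$, an arbitrary orthogonal decomposition
\begin{equation}
\K=\bigoplus\B \label{blocks}
\end{equation}
into subspaces invariant under both $T$ and $W$, called {\it blocks}. One may take $\K$ itself, or resolve reflection, pseudospin and particle-hole symmetry. One may also take all blocks irreducible. In that case no coupling-independent symmetry can distinguish two levels of a block, which is the situation considered in \cite{HL}.

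By Rellich's theorem \cite{Kato}, the eigenvalues of $H(u)$ in a block of dimension $D$ are real analytic functions $E_1(u),\dots,E_D(u)$. A {\it crossing} consists of a pair $\{a,b\}$ and a coupling at which $E_a-E_b$ changes sign. Permanent degeneracies are thus not counted. Let $n_\B(I)$ be the number of crossings in an interval $I$. Then
\begin{equation}
n_\B(\mathbb R)\le\binom D2. \label{max}
\end{equation}
Indeed, the product of $(E_a-E_b)^2$ over the pairs with $E_a\not\equiv E_b$ is the lowest non-zero coefficient in $\lambda$ of $\prod_{a<b}(\lambda+(E_a-E_b)^2)$. It is therefore a polynomial in $u$ of degree at most $D(D-1)$, and each crossing contributes a double zero.

Write $[f]_j=f_{j-1}+f_j+f_{j+1}$ and define
\begin{gather}
\widehat T=\sum h_j\bar z_j\bar z_{j+1},\qquad
R=\sum\Big(2h_{j-1,j+1}[\bar z]_j-2g_j[\bar g]_j-\tfrac12z_j[\bar z]_j\Big),\nonumber\\
Q(u)=T_3+uR+4u^2(T+\widehat T). \label{Q}
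\end{gather}
For large $L$ one has
\begin{equation}
[H(u),Q(u)]=0. \label{comm}
\end{equation}
Up to a multiple of $H$, this is the known four-site charge of the model \cite{Gr89,GM95,YAS}. Since its coefficients enter our bound, (\ref{comm}) is verified in Appendix A. Our aim is to deduce from it that (\ref{max}) has the correct order of magnitude.

\section{Properties of the conserved charge}

\subsection{Local sums and dephasing}

A {\it local sum} is an operator $A=\sum_{j}\tau^j(a)$. Here $\tau$ is the translation, and $a$ is an even, Hermitian, traceless polynomial in the fermions on finitely many sites of $\mathbb Z$. It is defined on every sufficiently long ring. With $\tr$ the normalized trace on the Fock space, local sums have the real inner product
\[
\langle A,B\rangle=\sum_{x\in\mathbb Z}\tr\big(a\,\tau^x(b)\big)=L^{-1}\tr(AB)\qquad(L\text{ large}).
\]
They split orthogonally as $A=A_{(2)}+A_{(4)}+\cdots$ according to the degree in the Majorana operators $c+c^\dagger$ and $i(c^\dagger-c)$. Introduce
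\[
\delta=i[T,\cdot\,],\qquad \epsilon=i[W,\cdot\,],\qquad \Theta(A)=e^{i\pi W/4}Ae^{-i\pi W/4}.
\]
Since $\Theta(c_j)=-i\bar z_jc_j$, the map $\Theta$ is an isometric involution of the local sums, and
\begin{equation}
\Theta(T_n)=\sum h_{j,j+n}\bar z_j\bar z_{j+n},\qquad \Theta(T)=\widehat T. \label{kick}
\end{equation}

\begin{Lemma}\label{deph}
The map $\delta$ is skew-symmetric, preserves the degree, and has norm at most $2m$ in degree $m$. Let $\alpha_t=e^{t\delta}$ act on the completion of the local sums. If $A_{(2)}=0$, then $\alpha_tA\to0$ weakly as $|t|\to\infty$.
\end{Lemma}

\begin{proof}
An element of degree $m$ is an antisymmetric coefficient tensor with $m$ indices, taken modulo translations. On each index $\delta$ acts as a sum of two signed shifts, which gives the first statements. In terms of Bessel functions,
\begin{equation}
\alpha_t(c_j^\dagger)=\sum_xi^{x-j}J_{x-j}(2t)\,c_x^\dagger. \label{prop}
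\end{equation}
The inner product of an evolved monomial of degree $m$ with the $x$-th translate of a fixed monomial is an $m\times m$ determinant. Its entries are bounded by values $|J_{x+\rm const}(2t)|$. As $\sum_xJ_x^2=1$, the sum over $x$ is at most $C\sup_x|J_x(2t)|^{m-2}$. This tends to zero for $m\ge4$.
\end{proof}

Let $\D$ be the space of local sums which commute with $N$ and with spin rotations and are orthogonal to $N-L$. Its elements preserve $\K$. It is stable under $\delta$, $\epsilon$, $\Theta$ and the projections on fixed degree. Its elements of degree two are combinations of $T_n$ and $\sum g_{j,j+n}$, $n\geq1$, and they commute with $T$.

The space
\[
\mathcal V=\operatorname{span}\{T,T_3,W,R,\widehat T\}
\]
lies in $\D$. Only the spin invariance of $R$ needs comment. By (\ref{comm}) we have $\delta R=-\epsilon T_3$, which is invariant, and by Lemma \ref{deph} the map $\delta$ is injective in degree four.

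The five generators have degrees $2,2,4,4,6$. The elements $T,T_3,W,\widehat T$ are orthonormal. The element $R$ is orthogonal to $T,T_3,\widehat T$, and
\[
\langle R,W\rangle=-1,\qquad \|R\|^2=12+12+3=27.
\]
Hence $\|H\|^2=1+u^2$, $\|Q\|^2=1+27u^2+32u^4$, $\langle Q,H\rangle=3u^2$ and $\langle Q,W\rangle=-u$. We orthonormalize the pair $H,Q$:
\[
X=\frac{H}{\sqrt{1+u^2}},\qquad Y=\pm\frac{Q^\perp}{\|Q^\perp\|},\qquad Q^\perp=Q-\frac{3u^2}{1+u^2}H,
\]
with the sign $+$ on $u\ge0$ and the sign $-$ on $u\le0$. The two half-lines are treated separately. A dot denotes $d/du$. Then $\|\dot X\|=1/(1+u^2)\le1$, $\langle\dot Y,Y\rangle=0$, and
\begin{equation}
\langle\dot Y,X\rangle=-\langle Y,\dot X\rangle=\kappa(u):=\frac{|u|(1+4u^2)}{(1+u^2)\sqrt{1+28u^2+50u^4+32u^6}}. \label{kappa}
\end{equation}
In particular $0<\kappa(u)\le1$ for $u\ne0$. This number is the projection of the perturbation on a conserved charge, as in Mazur's bound \cite{Maz}.

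\subsection{Gaussian moments in sectors and blocks}

Put $\wt A=A/\sqrt L$, and let $\tr_\K$, $\tr_\B$ be the normalized traces on $\K$, $\B$. Let $\xi(A)$ be the centred real Gaussian family with covariance $\langle A,B\rangle$. Central limit theorems for local sums in product states are well known \cite{GVV,HMH}. We need the following version for a sector, proved in Appendix B.

\begin{Lemma}\label{clt}
One has $\dim\K\asymp(2S+1)4^L/L^3$. For $A_1,\dots,A_r\in\D$ and real $t_1,\dots,t_r$,
\[
\lim_{L\to\infty}\tr_\K\prod_{k=1}^r\big(e^{it_kT}\wt A_ke^{-it_kT}\big)=\E\prod_{k=1}^r\xi(\alpha_{t_k}A_k).
\]
\end{Lemma}

Let $P_\B$ be the orthogonal projection on $\B$, and let $A^\B$ be the operator $P_\B\wt AP_\B$ acting on $\B$. The next statement takes the place of a classification of symmetries. Its proof is in Appendix C.

\begin{Proposition}\label{reg}
For any decompositions (\ref{blocks}) there is a set of blocks, called regular, whose dimensions add up to $(1-o(1))\dim\K$ and which have the following property. For every choice of regular blocks $\B=\B_L$ and all $A_1,\dots,A_r\in\mathcal V$,
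\[
\lim_{L\to\infty}\tr_\B\big(A_1^\B\cdots A_r^\B\big)=\E\,\xi(A_1)\cdots\xi(A_r).
\]
\end{Proposition}

Some blocks have to be excluded in general, because a common eigenvector of $T$ and $W$ spans a block of dimension one. If the decomposition is trivial, $\K$ itself is regular.

\section{Crossings of the energy levels}

From now on $\B=\B_L$ is any sequence of regular blocks, $D=\dim\B$, and $I=[u_1,u_2]$ is a compact interval of positive length.

\subsection{Flow of the eigenvalues}

As in \cite{Pec,YAS}, we regard the levels as particles moving in the time $u$. Suppose that $I$ lies in one of the two half-lines. Since $P_\B$ commutes with $H$, the analytic Hermitian families $X^\B$ and $Y^\B$ commute. Apply Rellich's theorem to $X^\B$, and then to $Y^\B$ within each permanently degenerate eigenspace. This gives a common analytic orthonormal eigenbasis $\psi_a$, with eigenvalues
\[
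x_a(u)=\frac{E_a(u)}{\sqrt{(1+u^2)L}}\qquad\text{and}\qquad y_a(u).
\]
Their derivatives are $\dot x_a=(\psi_a,\dot X^\B\psi_a)$ and $\dot y_a=(\psi_a,\dot Y^\B\psi_a)$. Jensen's inequality and Proposition \ref{reg} give, for even $p$ and uniformly in $u\in I$,
\begin{equation}
\frac1D\sum_a|\dot x_a|^p\le p^{p/2}+o(1),\qquad \frac1D\sum_a|\dot y_a|^2\le C_I. \label{vel}
\end{equation}
Below, $\xi_1,\eta_1,\xi_2,\eta_2$ are independent standard Gaussian variables.

\begin{Lemma}\label{flow}
Fix $u\in I$. The empirical distribution of the points $(x_a,y_a)$ converges to the law of $(\xi_1,\eta_1)$. For every bounded function $f$ on $\mathbb R^4$ which is continuous almost everywhere,
\begin{equation}
\frac1{D^2}\sum_{a,b}f(x_a,y_a,x_b,y_b)\,\dot y_a\longrightarrow\kappa(u)\,\E\big[f(\xi_1,\eta_1,\xi_2,\eta_2)\,\xi_1\big]. \label{drift}
\end{equation}
\end{Lemma}

\begin{proof}
The first claim follows from Proposition \ref{reg} by the method of moments. For a polynomial $q$,
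\[
\frac1D\sum_aq(x_a,y_a)\dot y_a=\tr_\B\big(q(X^\B,Y^\B)\dot Y^\B\big)\longrightarrow\E\big[q(\xi(X),\xi(Y))\,\xi(\dot Y)\big].
\]
By (\ref{kappa}), the conditional expectation of $\xi(\dot Y)$ given $\xi(X)$ and $\xi(Y)$ is $\kappa\,\xi(X)$. This proves (\ref{drift}) for polynomials $f$.

A general $f$ can be approximated in the Gaussian $L^2$ norm by a polynomial $f_0$. The empirical $L^2$ norm of $f-f_0$ converges to the Gaussian one, since all moments converge. The Cauchy--Schwarz inequality and (\ref{vel}) finish the proof.
\end{proof}

The limit law has no atoms. Hence $D\to\infty$, and at a fixed $u$ only $o(D^2)$ pairs have $x_a=x_b$.

\subsection{Number of crossings}

\begin{Theorem}\label{cross}
For every sequence of regular blocks and every interval $I$,
\begin{equation}
\liminf_{L\to\infty}\frac{n_\B(I)}{\binom D2}\ \ge\ \frac1\pi\int_I\kappa(u)\,du. \label{main}
\end{equation}
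Moreover, there is $c(I)>0$, depending only on $I$, such that for large $L$ at least $c(I)\binom D2$ different pairs of levels cross in $I$.
\end{Theorem}

Numerical quadrature gives $\pi^{-1}\int_0^\infty\kappa\,du\approx0.22$. Thus the repulsive and the attractive couplings each supply at least about $22\%$ of the maximum (\ref{max}).

\begin{proof}
By splitting $I$ at $0$ we may assume that it lies in a half-line. Let $w(y)=\tanh\lambda y$ with $\lambda>0$, and let $s_{ab}=\sgn(x_a-x_b)$. Define
\[
\Delta_{ab}=\Big[s_{ab}\,w(y_a-y_b)\Big]_{u_1+0}^{u_2-0}-\int_Is_{ab}\,w'(y_a-y_b)(\dot y_a-\dot y_b)\,du .
\]
This is the sum of the jumps of $s_{ab}\,w(y_a-y_b)$ at the crossings of the pair $\{a,b\}$ inside $I$. Each jump has modulus at most $2$, so that
\begin{equation}
\sum_{a,b}|\Delta_{ab}|\le4n_\B(I). \label{jumps}
\end{equation}

Now average over $a,b$ and apply Lemma \ref{flow}. Each boundary term tends to $\E[\sgn(\xi_1-\xi_2)w(\eta_1-\eta_2)]=0$; the $o(D^2)$ pairs tied at an end point do not affect the limit. The terms with $\dot y_a$ and $\dot y_b$ contribute equally, and the integrand tends to
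\[
2\kappa\,\E[\sgn(\xi_1-\xi_2)\xi_1]\;\E\,w'(\eta_1-\eta_2)=\frac{2\kappa}{\sqrt\pi}\,\E\,w'(\eta_1-\eta_2).
\]
Dominated convergence applies by (\ref{vel}). Therefore
\begin{equation}
\frac1{D^2}\sum_{a,b}\Delta_{ab}\longrightarrow-\frac2{\sqrt\pi}\,\E\,w'(\eta_1-\eta_2)\int_I\kappa\,du. \label{flux}
\end{equation}
As $\lambda\to\infty$, the expectation tends to twice the density of $\eta_1-\eta_2$ at zero, which is $1/\sqrt\pi$. With (\ref{jumps}) this gives $\liminf4n_\B(I)/D^2\ge(2/\pi)\int_I\kappa\,du$, which is (\ref{main}).

For the second claim take $\lambda=1$. Then $|\Delta_{ab}|\le2+\int_I(|\dot y_a|+|\dot y_b|)\,du$, so $D^{-2}\sum\Delta_{ab}^2$ is bounded by (\ref{vel}). The limit (\ref{flux}) is non-zero. By the Cauchy--Schwarz inequality, $\Delta_{ab}\ne0$ for a positive fraction of the pairs, and each such pair crosses.
\end{proof}

\subsection{Level spacings}

Let $x_{(1)}\le\dots\le x_{(D)}$ be the ordered levels, repeated according to multiplicity, and put
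\[
p_\B(s,u)=\frac1D\,\#\big\{k:\ x_{(k+1)}-x_{(k)}\le s/D\big\}.
\]

\begin{Theorem}\label{space}
There is an absolute constant $c>0$ with the following property. Let $\bar\kappa$ be the mean of $\kappa$ over $I$, and let $0<s\le1$. For every sequence of regular blocks,
\begin{equation}
\liminf_{L\to\infty}\frac1{|I|}\int_Ip_\B(s,u)\,du\ \ge\ \frac{c\,s\bar\kappa}{\sqrt{\log(e/(s\bar\kappa))}}. \label{spacing}
\end{equation}
\end{Theorem}

The proof is given in Appendix D. Fatou's lemma and the Lebesgue differentiation theorem, applied for rational $s$, give the following consequence. For almost every $u$ and all $s\in(0,1]$,
\[
\limsup_{L\to\infty}p_\B(s,u)\ge\frac{c\,s\kappa(u)}{\sqrt{\log(e/(s\kappa(u)))}}.
\]
Let $G$ be the standard Gaussian distribution function. The unfolded spacings $D\,(G(x_{(k+1)})-G(x_{(k)}))$ are at most $D\,(x_{(k+1)}-x_{(k)})$. So for almost every coupling their distribution cannot converge to a law which gives $[0,s]$ a mass $O(s^{1+\beta})$ with $\beta>0$. This excludes the three Wigner--Dyson laws.

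\section{Conclusions}

The violation of the non-crossing rule found by Heilmann and Lieb persists on long Hubbard rings near half filling. In every regular block the number of crossings is of order $D^2$ in every interval of couplings, and by (\ref{max}) this order is optimal. No choice of coupling-independent symmetries removes the crossings.

Section 4 and Appendix D use only the commutation relation, the convergence of the moments, and $\kappa\ne0$. They therefore apply to any pair of commuting families with these properties. We have not treated fillings outside (\ref{half}), nor determined the exact constant in (\ref{main}). Theorem \ref{space} rules out power-law level repulsion, but it does not prove Poisson statistics.

\appendix
\section*{Appendix A: Proof of the conservation law}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

Since $\delta T_n=0$, equation (\ref{comm}) amounts to
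\begin{equation}
\delta R=-\epsilon T_3,\qquad \epsilon R=-4\delta\widehat T,\qquad \epsilon(T+\widehat T)=0. \label{three}
\end{equation}
Put $k_j=h_{j-1,j+1}$ and $m_j=g_{j-1,j+2}$. The elementary commutators are
\begin{gather*}
\delta z_j=2(g_{j-1}-g_j),\qquad \delta g_j=(k_{j+1}-z_{j+1})-(k_j-z_j),\\
\delta h_j=g_{j-1,j+1}-g_{j,j+2},\qquad \delta k_j=(m_{j-1}-g_{j-1})-(m_j-g_j),\\
\epsilon h_{jk}=2(\bar z_j-\bar z_k)g_{jk},\qquad \epsilon g_{jk}=-2(\bar z_j-\bar z_k)h_{jk},\qquad \epsilon z_j=0.
\end{gather*}
Let $d_j=\bar z_{j+2}-\bar z_{j-1}$ and $e_j=\bar g_{j-2}-\bar g_{j+1}$, so that $\sum z_je_j=\sum g_jd_j$. Summation by parts gives
\begin{gather*}
\delta\sum k_j[\bar z]_j=\sum\big((m_j-g_j)d_j+2k_je_j\big),\\
\delta\sum g_j[\bar g]_j=2\sum(k_je_j-g_jd_j),\qquad \delta\sum z_j[\bar z]_j=4\sum g_jd_j .
\end{gather*}
Hence $\delta R=2\sum m_jd_j=-\epsilon T_3$.

Next, the identities $z_jg_j=g_jz_{j+1}=ih_j=-g_jz_j=-z_{j+1}g_j$ give
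\begin{gather*}
\epsilon(g_j\bar g_j)=0,\qquad \epsilon(g_{j-1}\bar g_j)=-2h_{j-1}\bar z_{j-1}\bar g_j+2g_{j-1}z_{j+1}\bar h_j,\\
\delta(z_jz_{j+1})=2g_{j-1}z_{j+1}-2z_jg_{j+1}.
\end{gather*}
It follows that
\[
\epsilon R=\sum\Big(4g_{j-1,j+1}\bar z_j(\bar z_{j-1}-\bar z_{j+1})+8h_j(\bar z_j\bar g_{j+1}-\bar g_{j-1}\bar z_{j+1})\Big)=-4\delta\widehat T .
\]
The last relation in (\ref{three}) follows from $(\bar z_j-\bar z_{j+1})(1+\bar z_j\bar z_{j+1})=0$.

\section*{Appendix B: Proof of the Gaussian limit in a sector}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

We prove Lemma \ref{clt}, first for $t_k=0$. Let $F=\wt A_1\cdots\wt A_r$ and
\[
\Gamma=\exp\big(i\varphi(N_\uparrow-L/2)+i\theta(N_\downarrow-L/2)\big).
\]
The trace over highest weight vectors is the trace at $(N_\uparrow,N_\downarrow)$ minus the trace at $(N_\uparrow+1,N_\downarrow-1)$. Spin invariance allows us to symmetrize in $\varphi$ and $\theta$. Writing $\tau$ also for the unitary translation, with eigenvalue $\zeta$ on $\K$, we obtain
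\begin{gather}
\Tr_\K F=\frac1L\sum_{m=0}^{L-1}\zeta^{-m}\int_{[-\pi,\pi]^2}\frac{d\varphi\,d\theta}{4\pi^2}\,\chi(\varphi,\theta)\Tr(\tau^m\Gamma F), \label{char}\\
\chi=2e^{-i(N-L)(\varphi+\theta)/2}\sin\big((S+\tfrac12)(\varphi-\theta)\big)\sin\tfrac{\varphi-\theta}2 .\nonumber
\end{gather}

The operator $F$ is a sum of $O(L^r)$ bounded terms, each acting on a bounded number of sites. Let $m\ne0$. An occupation configuration contributes to the trace of such a term only if it is $m$-periodic away from these sites. There are $O(4^{\gcd(m,L)})=O(2^L)$ such configurations. So the terms with $m\neq0$ are exponentially smaller than $4^L$. The same holds for $m=0$ outside the square $|\varphi|,|\theta|\le\pi/2$, because each untouched site contributes the factor $4\cos\frac\varphi2\cos\frac\theta2$.

Inside the square,
\[
\Tr(\Gamma F)=4^L\big(\cos\tfrac\varphi2\cos\tfrac\theta2\big)^L\omega(F),\qquad \omega(\cdot)=\tr(\Gamma\,\cdot\,)/\tr\Gamma .
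\]
Even operators with disjoint supports commute, and $\omega$ factorizes on them. Expand $\omega(F)$ in cumulants, keeping the factors in their original order. Only connected families of local terms contribute to a cumulant. Hence a cumulant of order $k$ equals $L^{1-k/2}C_k(\varphi,\theta)$, where $C_k$ is smooth and independent of $L$ for large $L$. At the origin $C_2$ is the inner product of the two local sums involved. Also $C_1=O(\varphi^2+\theta^2)$, because elements of $\D$ are traceless and orthogonal to $N_\uparrow-L/2$ and $N_\downarrow-L/2$.

Substitute $(\varphi,\theta)=(x,y)/\sqrt L$. Then $\omega(F)$ converges to the Wick sum $\E\prod\xi(A_k)$, and it is bounded by $C(1+x^2+y^2)^r$. The power of the cosines is bounded by, and converges to, $e^{-(x^2+y^2)/8}$. By (\ref{half}) we may pass to a subsequence on which $(N-L)/\sqrt L\to\nu$ and $(S+\frac12)/\sqrt L\to\mu$. The function $L\chi/(S+\frac12)$ is bounded by $(x-y)^2$ and converges to
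\[
e^{-i\nu(x+y)/2}(x-y)\,\frac{\sin\mu(x-y)}\mu ,
\]
with the obvious meaning at $\mu=0$. Its integral against $e^{-(x^2+y^2)/8}$ is positive, as one sees in the variables $x\pm y$. Dominated convergence in (\ref{char}) with $F=1$ gives the size of $\dim\K$. Division by this case gives the required limit.

Now let the $t_k$ be arbitrary. Put $\|F\|_p=(\tr_\K|F|^p)^{1/p}$. We have just shown that $\lim\|\wt A\|_p\le\sqrt p\,\|A\|$ for even $p$ and $A\in\D$. Taylor's formula and unitary invariance give
\begin{equation}
\Big\|e^{itT}\wt Ae^{-itT}-\sum_{k<n}\frac{t^k}{k!}\wt{\delta^kA}\Big\|_p\le\frac{|t|^n}{n!}\big\|\wt{\delta^nA}\big\|_p . \label{taylor}
\end{equation}
By Lemma \ref{deph}, the right side tends to zero if first $L\to\infty$ and then $n\to\infty$. H\"older's inequality thus reduces the claim to the case already proved.

\section*{Appendix C: Proof of the Gaussian limit in the blocks}
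\setcounter{equation}{0}\renewcommand{\theequation}{C.\arabic{equation}}

We prove Proposition \ref{reg}. For an operator $F$ on $\K$ define
\[
\Pi F=\sum_\B P_\B FP_\B,\qquad \mathcal MF=\sum_\B\tr_\B(P_\B FP_\B)\,P_\B .
\]
Both maps are contractions in every norm $\|\cdot\|_p$, and $\Pi$ is an orthogonal projection for $p=2$. If $V=e^{itT}$ or $V=e^{itW}$, then $V$ preserves each block, so that
\begin{equation}
\Pi(VFV^*)=V(\Pi F)V^*,\qquad \mathcal M(VFV^*)=\mathcal MF. \label{inv}
\end{equation}

\medskip\noindent{\it Step 1: the elements of $\mathcal V$ asymptotically preserve the blocks.} Let
\[
\mathcal S=\{A\in\D:\ \|\wt A-\Pi\wt A\|_2\to0\}.
\]
This linear space contains $T$ and $W$. It is relatively closed in $\D$, because $\limsup\|\wt A-\Pi\wt A\|_2\le\|A\|$. By (\ref{inv}) it is stable under $\Theta$, so it contains $\widehat T$. It is stable under $\delta$, since (\ref{inv}) and (\ref{taylor}) give, for $A\in\mathcal S$ and every $t>0$,
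\[
\limsup\big\|(1-\Pi)\wt{\delta A}\big\|_2\le\tfrac t2\|\delta^2A\|.
\]
The same argument shows stability under $\epsilon$. Furthermore, for $A\in\D$,
\begin{equation}
\delta A\in\mathcal S\quad\Longrightarrow\quad A-A_{(2)}\in\mathcal S. \label{rule}
\end{equation}
Indeed, $A-\alpha_tA$ lies in the closed span of the $\delta^nA$, $n\ge1$. It converges weakly to $A-A_{(2)}$ by Lemma \ref{deph}, and closed subspaces are weakly closed.

Apply (\ref{rule}) to $Z=\Theta(\delta^6\widehat T)\in\mathcal S$. We get $Z_{(2)}\in\mathcal S$. As $Z$ is invariant under reflection,
\[
Z_{(2)}=\sum_{n\ge1}\beta_nT_n,\qquad \beta_n=\langle\delta^6\widehat T,\Theta(T_n)\rangle .
\]
To find $\beta_n$, put $b_x=J_xJ_{x+n-1}-J_{x-1}J_{x+n}$, with all Bessel functions evaluated at $2t$. From (\ref{prop}),
\[
\tr\big(\alpha_t(h_{01})h_{x,x+n}\big)=\tfrac12\cos\tfrac{(n-1)\pi}2\;b_x,\qquad
\tr\big(\alpha_t(z_0z_1)z_xz_{x+n}\big)=b_x^2 .
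\]
The second trace is the squared modulus of a $2\times2$ minor of the propagator. Terms of $\alpha_t\widehat T$ and $\Theta(T_n)$ whose hoppings have opposite spins are orthogonal, because their degrees in each spin differ. So (\ref{kick}) gives
\begin{equation}
\langle\alpha_t\widehat T,\Theta(T_n)\rangle=\cos\tfrac{(n-1)\pi}2\sum_xb_x^3 . \label{bessel}
\end{equation}
This vanishes for $n=2$. It is $O(t^9)$ for $n\ge4$, since $b_x=O(t^{n-1})$. For $n=3$, the terms of order $t^2$ in $b_{-2},b_{-1},b_0$ are $t^2/2,-t^2,t^2/2$, and the other $b_x$ are of higher order. Then (\ref{bessel}) equals $\frac34t^6+O(t^7)$. Hence
\[
Z_{(2)}=\beta_1T+540\,T_3,
\]
and $T_3\in\mathcal S$. Finally $\delta R=-\epsilon T_3\in\mathcal S$, so $R\in\mathcal S$ by (\ref{rule}). Thus $\mathcal V\subset\mathcal S$.

\medskip\noindent{\it Step 2: the block averages are asymptotically constant.} For a product $F=\wt A_1\cdots\wt A_r$, write $m(F)=\E\prod\xi(A_k)$. Let $F_1$ be such a product with factors in $\D$ of degree two. Let $F_2$ be one whose factors are in $\D$ and have no part of degree two. We claim that
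\begin{equation}
\|\mathcal M(F_1F_2)-m(F_2)\,\mathcal MF_1\|_1\to0. \label{mix}
\end{equation}
Since $F_1$ commutes with $T$, equation (\ref{inv}) lets us replace $F_2$ by
\[
M=\frac1n\sum_{k=1}^ne^{iktT}F_2e^{-iktT}.
\]
So the norm in (\ref{mix}) is at most $\|F_1\|_2\|M-m(F_2)\|_2$, and the first factor is bounded. By Lemma \ref{clt}, $\|M-m(F_2)\|_2^2$ converges to the variance of the average of $n$ products of Gaussian variables. By Wick's formula and Lemma \ref{deph}, the covariances between different terms tend to zero as $t\to\infty$. The variance then tends to $O(1/n)$. Letting $n\to\infty$ proves (\ref{mix}).

Now let $F$ be any product of $\wt T,\wt T_3,\wt W,\wt R,\wt{\widehat T}$. By Lemma \ref{clt}, reordering the factors changes $F$ by $o(1)$ in $\|\cdot\|_2$. We may therefore assume $F=F_1F_2$, where $F_1$ contains the factors $\wt T,\wt T_3$. Different degrees are orthogonal, so $m(F)=m(F_1)m(F_2)$.

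By (\ref{inv}), $\mathcal MF_1=\mathcal M\Theta(F_1)$. By (\ref{kick}), all factors of $\Theta(F_1)$ have degree six. Since $\Theta$ is isometric, (\ref{mix}) with an empty first product shows $\|\mathcal MF_1-m(F_1)\|_1\to0$. A second use of (\ref{mix}) gives
\begin{equation}
\|\mathcal MF-m(F)\|_1\to0. \label{const}
\end{equation}

\medskip\noindent{\it Step 3: selection of the regular blocks.} Replace the factors $\wt A_k$ of $F$ by $\Pi\wt A_k$, one at a time. Step 1 and H\"older's inequality show that this changes $F$ by $o(1)$ in $\|\cdot\|_1$. So (\ref{const}) becomes
\[
\sum_\B\frac{\dim\B}{\dim\K}\,\Big|\tr_\B(A_1^\B\cdots A_r^\B)-m(F)\Big|\to0 .
\]
Enumerate the countably many words in the five generators. Call a block regular if its errors for the first $n_L$ words are below $1/n_L$. If $n_L\to\infty$ slowly enough, Markov's inequality shows that the other blocks have total dimension $o(\dim\K)$. Multilinearity extends the conclusion to all of $\mathcal V$.

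\section*{Appendix D: Proof of the bound on the spacings}
\setcounter{equation}{0}\renewcommand{\theequation}{D.\arabic{equation}}

We prove Theorem \ref{space} with a continuous substitute for the rank of a level, the soft rank of \cite{soft}. Assume first that $I$ lies in a half-line. Put $\ell=s/(2D)$ and $d_k=x_{(k)}/\ell-k$. Let $\hat d$ be the non-decreasing sequence nearest to $d$ in the Euclidean norm. We use the standard description of $\hat d$ \cite{iso}:
\[
\hat d_k=\max_{i\le k}\min_{j\ge k}\frac{d_i+\dots+d_j}{j-i+1}.
\]
A maximal interval $\{i,\dots,j\}$ on which $\hat d$ is constant is called a pool. On a pool $\hat d$ equals the mean of $d$, and $d_i\ge\hat d_i=\hat d_j\ge d_j$. Define $r_{(k)}=(x_{(k)}/\ell-\hat d_k)/D$. With bars denoting means over the pool of $k$,
\begin{equation}
r_{(k)}=\frac2s\big(x_{(k)}-\bar x\big)+\frac{\bar k}D,\qquad x_{(j)}-x_{(i)}\le(j-i)\ell . \label{pool}
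\end{equation}
We need three properties.

(a) If $x_{(k)}=x_{(k+1)}$, then $d_k>d_{k+1}$. So $k$ and $k+1$ lie in one pool, and $r_{(k)}=r_{(k+1)}$. Each analytic level $x_a$ therefore has a well-defined soft rank $r_a$, continuous in $u$. The ordering and the pools are determined by the signs of finitely many analytic functions. Away from finitely many couplings we thus have $\dot r_a=(2/s)(\dot x_a-\dot{\bar x})$. This vanishes if the pool of $a$ has one element.

(b) By (\ref{pool}), at least half of the $j-i$ spacings within a pool are at most $2\ell=s/D$. So the set $\Omega(u)$ of levels in pools with two or more elements satisfies $|\Omega(u)|\le4D\,p_\B(s,u)$.

(c) A pool of $n$ levels lies in an interval of length at most $n/(2D)$, whose Gaussian measure is at most $n/(2D)$. For fixed $u$, the empirical distribution function of the $x_a$ converges uniformly to $G$. Hence $n/D\le n/(2D)+o(1)$, and all pools have size $o(D)$. Since $|r_{(k)}-k/D|\le2n/D$, we get $|r_a|\le3$ and $\max_a|r_a-G(x_a)|\to0$.

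Consider $\Psi(u)=D^{-1}\sum_ar_a\sin y_a$. By (c) and Lemma \ref{flow}, $\Psi$ tends to zero at both ends of $I$, and
\[
\frac1D\sum_ar_a\,\dot y_a\cos y_a\longrightarrow\kappa\,\E[G(\xi_1)\xi_1]\,\E\cos\eta_1=c_0\kappa,\qquad c_0=\frac1{2\sqrt{\pi e}} .
\]
By (a), the other part of $\dot\Psi$ has modulus at most $\frac4{sD}\sum_{a\in\Omega}|\dot x_a|$. Integrating $\dot\Psi$, with dominated convergence justified by (\ref{vel}), gives
\begin{equation}
c_0\int_I\kappa\,du\le\frac4s\liminf_{L\to\infty}\int_I\frac1D\sum_{a\in\Omega(u)}|\dot x_a|\,du. \label{last}
\end{equation}
Adding the inequalities for the two half-lines extends (\ref{last}) to every $I$.

Let $\bar p$ be the left side of (\ref{spacing}), and let $v=s\bar\kappa\in(0,1]$. H\"older's inequality, (b) and (\ref{vel}) yield, for every even $m$,
\[
c_0v\le4\sqrt m\,(4\bar p)^{1-1/m},\qquad\text{that is,}\qquad 4\bar p\ge\Big(\frac{c_0v}{4\sqrt m}\Big)^{1+\frac1{m-1}} .
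\]
Choose an even $m$ between $1+\log(e/v)$ and $3+\log(e/v)$. Then $(c_0v/(4\sqrt m))^{1/(m-1)}$ is bounded below by an absolute positive constant, and (\ref{spacing}) follows.

\end{document}
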